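\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\allone}{\mathbf{1}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\cut}{cut}
\DeclareMathOperator{\sgn}{sgn}

\title{Counting doubly even self-dual codes of length 40\\
without constructing them}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Explicit formulas are proved for the number of inequivalent binary doubly even
self-dual codes of any length, and for the number of those with minimum weight
at least $8$. For length $40$, they reduce the theorem of Betsumiya, Harada and
Munemasa to the evaluation of two sums of rational numbers. A short program for
this last step is included, but it has not been run.
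\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

The usual way to count self-dual codes up to equivalence is to construct a
member of every class. This requires a large search and many equivalence tests.
For doubly even self-dual codes, we show that both can be avoided.

A {\em code} of length $n$ is a subspace of $\FF_2^n$. It is {\em self-dual} if
it equals its dual under the standard inner product, and {\em doubly even} if
$4$ divides the weight $\wt(v)$ of each codeword $v$. Codes with both
properties exist only when $8\mid n$, which we assume throughout, and they
contain the all-one vector $\allone$. Codes in the same orbit of the symmetric
group $S_n$ are {\em equivalent}, and $\Aut(C)$ is the stabilizer of $C$. Let
$N(n)$ be the number of inequivalent doubly even self-dual codes of length $n$,
and let $N'(n)$ count those without codewords of weight $4$. For $n=40$ the
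minimum weight is at most $8$ \cite{MS73}, and the codes attaining it are
called {\em extremal}. Thus $N'(40)$ counts the extremal codes.

\begin{theorem}[Betsumiya, Harada and Munemasa \cite{BHM}]\label{thm:BHM}
$N(40)=94343$ and $N'(40)=16470$.
\end{theorem}

The proof in \cite{BHM} starts from the $519492$ self-dual codes of length $36$
and from a database of doubly even codes of lengths $16$ and $24$. It
enumerates double cosets, tests equivalence, computes automorphism groups, and
adds two codes from the literature. Completeness is checked against the mass
found by King \cite{King}. The extremal codes were obtained again in \cite{BBH}
from the classification for length $38$, and all self-dual codes of length $40$
were generated in \cite{BDM}. These proofs also construct every class.

The aim of this paper is to replace these constructions by a formula. A {\em
type} is a multiset $\tau$ of pairs $(l,g)$ with $l\ge1$ and
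$g\in\{0,1,2,3\}$. Its {\em size} is obtained by adding $l$ for each pair with
$g=0$ and $4l$ for each other pair. Types in which every $g$ is $0$ are
identified with partitions. If $(l,g)$ occurs $m_{l,g}$ times in $\tau$, put
\[
z(\tau)=\prod_{l,g}(\kappa_g l)^{m_{l,g}}\,m_{l,g}!\,,\qquad
(\kappa_0,\kappa_1,\kappa_2,\kappa_3)=(1,-6,-2,-3).
\]

\begin{theorem}\label{thm:main}
Let $F(\tau)$ be the integer defined in (\ref{eq:F}) by three recursions on
partitions. Then
\[
N(n)=\sum_{\tau\text{ a partition of }n}\frac{F(\tau)}{z(\tau)},\qquad
N'(n)=\sum_{\tau\text{ a type of size }n}\frac{F(\tau)}{z(\tau)}.
\]
\end{theorem}

Theorem~\ref{thm:main} is proved in full in Section~\ref{Sec:main}, with no use
of a computer, a mass formula or an earlier classification. It gives the two
numbers in Theorem~\ref{thm:BHM} as explicit sums, although it gives no
generator matrices. {\em These two sums have not been evaluated here for
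$n=40$, since no computer was available.} The paper therefore falls short of an
independent proof of Theorem~\ref{thm:BHM} by this one step.
Section~\ref{Sec:ex} contains checks made by hand, and Section~\ref{Sec:40}
contains a program for the remaining step.

Burnside's lemma was applied to linear codes through invariant subspaces by
Fripertinger \cite{Frip}, and to self-orthogonal codes of small dimension by
Hou \cite{Hou}. These are the closest earlier methods. The orthogonal geometry
of doubly even codes goes back to \cite{MST}, the decomposition of a self-dual
code under an automorphism to \cite{Huffman}, and the existence of invariant
doubly even self-dual codes is treated in \cite{GN}. King \cite{King} removed
the codes of minimum weight $4$ from the mass; Lemma~\ref{lem:sieve} removes
them from the number of classes. The splitting of modules used below is
standard in the study of unipotent isometries \cite{Hesselink},
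Lemma~\ref{lem:cut} is essentially in \cite[Section 6]{Korhonen}, and the
invariants $\gamma_j$ are modelled on the Gauss sums of \cite{KK}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Counting method}\label{Sec:main}

We first express $N(n)$ and $N'(n)$ through numbers of codes fixed by a
permutation, and then compute these numbers.

\subsection{Preliminaries}

Partitions are written in decreasing order, zero parts are dropped, and
$|\lambda|$ is the sum of the parts. The partition $\cut(\lambda,f,r)$ is
obtained from $\lambda$ by replacing one part $f$ by $f-2$ if $r$ is odd, and
two parts $f,f$ by $f-1,f-1$ if $r$ is even.

Let $R=\FF_2[x,x^{-1}]$, with the involution $\bar x=x^{-1}$, and put
\[
\pi=x+1,\qquad s=x+x^{-1}=\pi\bar\pi=\pi+\bar\pi .
\]
A finite $R$-module $V$ is the direct sum of its primary components $V_p$,
where $p\ne x$ runs through the irreducible polynomials. We say that $V_p$ has
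{\em shape} $\lambda$ if $V_p\cong\bigoplus_i R/p^{\lambda_i}R$.

A {\em quadratic module} is a finite $R$-module $V$ with an $x$-invariant
quadratic form $q:V\to\FF_2$ whose polar form $b(v,w)=q(v+w)+q(v)+q(w)$ is
nondegenerate. Note that $b(av,w)=b(v,\bar aw)$. A submodule $I$ is {\em
singular} if $q(I)=0$, and it is a {\em Lagrangian} if also $I=I^\perp$. Let
$F(V)$ be the number of Lagrangians. Those containing a singular submodule $I$
correspond to the Lagrangians of $I^\perp/I$.

Define $\gamma(V)=(\gamma_0,\gamma_1,\dots)$ by
\[
\gamma_j=\sgn\sum_{v\in V}(-1)^{q(\pi^jv)}\in\{0,1,-1\}.
\]
Each $\gamma_j$ is multiplicative on orthogonal sums. It equals $1$ on a direct
sum of two singular submodules, as one sees by summing over one of them first.
If $I$ is singular, then $(-1)^q$ sums to zero on each coset of $I$ outside
$I^\perp$, so $\gamma_0(I^\perp/I)=\gamma_0(V)$. In particular, $F(V)\neq0$
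implies $\gamma_0=1$. If $y=\pi^kw$ is fixed by $x$ and $2j\le k$, then the
substitution $v\mapsto v+\pi^{k-2j}w$ gives
\begin{equation}\label{eq:twist}
\sum_{v}(-1)^{q(\pi^jv)+b(v,y)}
=(-1)^{q(\pi^{k-j}w)}\sum_{v}(-1)^{q(\pi^jv)}.
\end{equation}

We use the Chevalley--Warning theorem in the following form: $k$ quadratic
forms on an $\FF_2$-space of dimension greater than $2k$ vanish simultaneously
at some nonzero vector.

\begin{lemma}\label{lem:cut}
Let $M$ be a $\pi$-primary module of shape $\lambda$ with a nondegenerate
$x$-invariant symmetric bilinear form $b$. Suppose that $y=\pi^{f-1}w$ is fixed
by $x$, that $y\notin\pi^fM$, and that $b(y,y)=0$. Then
$y^\perp/\langle y\rangle$ has shape $\cut(\lambda,f,b(w,y))$.
\end{lemma}
\begin{proof}
If $b(w,y)=1$, put $H=Rw$. Otherwise choose $w'\in\ker\pi^f=(\pi^fM)^\perp$
with $b(w',y)=1$, and put $H=Rw+Rw'$. In both cases the matrix of
$b(\cdot,\pi^{f-1}\cdot)$ on the generators is invertible. Hence $H$ is
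nondegenerate and free over $R/\pi^fR$ on these generators, and
$M=H\perp H^\perp$. Now $y^\perp\cap H$ is $\pi Rw$ in the first case and
$Rw\oplus\pi Rw'$ in the second.
\end{proof}

\subsection{Codewords of weight 4}

A {\em tetrad} is a vector of weight $4$, identified with its support. A {\em
packing} is a set of pairwise disjoint tetrads, possibly empty. If $\sigma$
permutes a set $X$, let $c(\sigma,X)$ be its number of cycles on $X$.

\begin{lemma}\label{lem:sieve}
Let $C$ be a self-dual code and $\Gamma=\Aut(C)$. Then
\[
\chi(C)=\frac1{|\Gamma|}\sum_{\sigma\in\Gamma}\
\sum_{\substack{T\subset C\text{ a packing}\\ \sigma T=T}}(-1)^{c(\sigma,T)}
\]
is $1$ if $C$ contains no tetrad, and $0$ otherwise.
\end{lemma}
\begin{proof}
The sign of $\sigma$ on $T$ is $(-1)^{|T|+c(\sigma,T)}$. So the $\Gamma$-orbit
of $T$ contributes $(-1)^{|T|}$ to $\chi(C)$ if the stabilizer of $T$ induces
only even permutations on $T$, and it contributes $0$ otherwise.

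Join two distinct tetrads of $C$ if they meet, necessarily in two points, and
let $\Omega$ be the set of components of this graph. A double transposition on
a tetrad $u\in C$ maps each codeword $v$ to $v$ or $v+u$, so it lies in
$\Gamma$. For adjacent $t,t'$, taking $u=t+t'$ gives an element
$\rho(t,t')\in\Gamma$ which is supported in $t\cup t'$ and exchanges $t$ and
$t'$. Products of these elements act transitively on any one component while
fixing all tetrads in the other components.

Each component has diameter at most $2$. Indeed, if $t_0,t_1,t_2,t_3$ were a
shortest path, then $t_1+t_2$ would meet both $t_0$ and $t_3$. Suppose now that
$T$ has two members $t,t'$ in one component. They have a common neighbour $u$,
and $u\subset t\cup t'$. Then $\rho(u,t')\rho(t,u)$ is supported in $t\cup t'$
and maps $t$ to $t'$. It induces a transposition on $T$, so the orbit of $T$
contributes $0$.

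Send each remaining packing to the set $X\subset\Omega$ of components that it
meets. By the transitivity above, this gives a bijection from their
$\Gamma$-orbits to the $\Gamma$-orbits of subsets of $\Omega$, and the
stabilizers of $T$ and $X$ induce the same permutation group. Therefore
\[
\chi(C)=\frac1{|\Gamma|}\sum_{\sigma\in\Gamma}\
\sum_{\substack{X\subset\Omega\\ \sigma X=X}}(-1)^{c(\sigma,X)} .
\]
The inner sum runs over all sets of cycles of $\sigma$ on $\Omega$. It is $1$
if $\Omega$ is empty and $0$ otherwise.
\end{proof}

Let $T$ be a packing preserved by $\sigma\in S_n$, and let $F(\sigma,T)$ be the
number of $\sigma$-invariant doubly even self-dual codes containing $T$.
Burnside's lemma, and Lemma~\ref{lem:sieve} summed over all doubly even
self-dual codes with weights $|\Aut(C)|/n!$, give
\begin{equation}\label{eq:burnside}
N(n)=\frac1{n!}\sum_\sigma F(\sigma,\emptyset),\qquad
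N'(n)=\frac1{n!}\sum_{(\sigma,T)}(-1)^{c(\sigma,T)}F(\sigma,T).
\end{equation}

We attach to $(\sigma,T)$ a type of size $n$. An $l$-cycle of $\sigma$ on the
coordinates not covered by $T$ gives a pair $(l,0)$. An $l$-cycle of $\sigma$
on $T$ gives a pair $(l,g)$, where $g$ is the order of $\sigma^l$ acting on the
three ways of splitting a tetrad of this cycle into two pairs.

The packings with $k$ members form one orbit, with stabilizer
$(S_4\wr S_k)\times S_{n-4k}$. For a random element of this group with given
image in $S_k$, the permutations $\sigma^l\in S_4$ belonging to the different
cycles are independent and uniformly distributed. So $g=1,2,3$ occur with
probabilities $1/6,1/2,1/3$. By Cauchy's formula for the number of permutations
of a given cycle type, the proportion of elements of type $\tau$ is
$1/|z(\tau)|$. Since $z(\tau)$ has sign $(-1)^{c(\sigma,T)}$, we obtain
\begin{equation}\label{eq:weight}
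\frac1{n!}\sum_{(\sigma,T)\text{ of type }\tau}(-1)^{c(\sigma,T)}
=\frac1{z(\tau)}.
\end{equation}

\subsection{Three recursions}

In this subsection, $e$ is the largest part of the partition at hand and $r$ is
its multiplicity. Define $G_Q(\emptyset;Z)=1$ and
\[
G_Q(e,\mu;Z)=Z\,G_Q(e-1,\mu;Z)+G_Q(\mu;QZ).
\]
The following count is classical (see \cite{Frip}).

\begin{proposition}\label{prop:G}
Let $Q=|R/pR|$. A $p$-primary module of shape $\lambda$ has $G_Q(\lambda;1)$
submodules.
\end{proposition}
\begin{proof}
Count a submodule of index $Q^i$ with weight $Z^i$. Write the module as
$Rv\oplus M$ with $Rv\cong R/p^eR$. The submodules of $pRv\oplus M$ give the
first term of the recursion. Every other submodule is $Y+R(v+u)$ for a unique
submodule $Y\subset M$ and a unique coset $u+Y\in M/Y$, and its index is
$|M/Y|$. These give the second term.
\end{proof}

The fixed ring of the involution is $R_0=\FF_2[s]$, with basis $1$ and
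$x^i+x^{-i}$ $(i\ge1)$. For $v$ in a quadratic module, define a linear form
$h_v$ on $R_0$ by $h_v(1)=q(v)$ and $h_v(x^i+x^{-i})=b(v,x^iv)$. For $a\in R$
and $c\in R_0$ we have
\begin{gather}
h_v(a+\bar a)=b(v,av),\qquad h_v(a\bar a)=q(av),\label{eq:h1}\\
h_{v+aw}(c)=h_v(c)+h_w(a\bar ac)+b(v,caw).\label{eq:h2}
\end{gather}
Here (\ref{eq:h1}) follows by expanding $a$ in monomials, and it implies
(\ref{eq:h2}) on the basis $c=s^i=\pi^i\bar\pi^i$. In particular, $Rv$ is
singular if and only if $h_v=0$.

Let $p$ be self-reciprocal, and let $V\neq0$ be a $p$-primary quadratic module
of shape $\lambda$. If $p=\pi$, put $t=s$ and $m=\lceil e/2\rceil$. Otherwise
$p$ has even degree $2\delta$, and we put $t=x^{-\delta}p\in R_0$ and $m=e$. In
both cases $R_0\cap p^eR=t^mR_0$, so $A_0=R_0/t^mR_0$ is a subring of
$A=R/p^eR$. Call $v\in V$ {\em long} if $p^{e-1}v\ne0$.

\begin{lemma}\label{lem:split}
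Suppose that $h_u(t^mR_0)=0$ for all $u\in V$, and that $h_v(t^{m-1}R_0)=0$ for
some long $v$. Then $V=H\perp Y$ and
\[
F(V)=F(H'\perp Y)+\frac{|A|}{|A_0|}\,|Y|^{1/2}F(Y),
\]
where $H$ and $H'$ have shapes $(e,e)$ and $(e-1,e-1)$, and each is a direct
sum of two singular submodules.
\end{lemma}
\begin{proof}
Regard each $h_u$ as an element of the dual $A_0^*$, which is an $A_0$-module.
The hypothesis on $v$ says that $h_v\in tA_0^*$. Choose $w$ with
$b(p^{e-1}v,w)=1$. Since $p^{e-1}A$ is the only minimal ideal of $A$, the
pairing $b(av,a'w)$ on $A$ is perfect. Hence the $A_0$-linear map
\[
\theta:A\to A_0^*,\qquad \theta(a)(c)=b(v,caw),
\]
is onto. If $h_v\in t^iA_0^*$ with $i\ge1$, choose $a\in t^iA$ with
$\theta(a)=h_v$. Then $h_{v+aw}\in t^{2i}A_0^*$ by (\ref{eq:h2}), and
$p^{e-1}(v+aw)=p^{e-1}v$. By repeating this step, we may assume that $h_v=0$.
Replacing $w$ by $w+av$, where $\theta(\bar a)=h_w$, we may also assume that
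$h_w=0$. Then $H=Rv\oplus Rw$ is nondegenerate. Put $Y=H^\perp$.

For $I=p^{e-1}Rw$ we have $I^\perp=pRv\oplus Rw\oplus Y$. So
$I^\perp/I=H'\perp Y$ with $H'$ as stated, and $F(H'\perp Y)$ Lagrangians
contain $I$.

Any other Lagrangian $L$ is not contained in $I^\perp$, so it projects onto
$Rv$. Thus it contains exactly $|L|/|A|=|Y|^{1/2}$ vectors $v'=v+aw+u$ with
$a\in A$ and $u\in Y$. Since $h_{v'}=\theta(a)+h_u$, exactly $|Y||A|/|A_0|$
vectors of this form in $V$ generate a singular submodule. For each of them,
\[
(Rv')^\perp/Rv'\cong(Rv'\oplus Rw)^\perp\cong(Rw)^\perp/Rw\cong Y .
\]
So $v'$ lies in $F(Y)$ Lagrangians, and none of them contains $I$. Counting the
pairs $(v',L)$ gives the second term.
\end{proof}

Define $U_Q(\emptyset)=1$, $U_Q(1)=0$ and
\begin{align*}
U_Q(e,\mu)&=U_Q(e-2,\mu)\qquad(r=1,\ e\ge2),\\
U_Q(e,e,\mu)&=U_Q(e-1,e-1,\mu)+Q^{e+|\mu|}\,U_Q(\mu).
\end{align*}

\begin{proposition}\label{prop:U}
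If $p$ is self-reciprocal of degree $2\delta$ and $V$ is a $p$-primary
quadratic module of shape $\lambda$, then $F(V)=U_{2^\delta}(\lambda)$.
\end{proposition}
\begin{proof}
We use induction on $|V|$. Every vector has the form $\pi u$, and
$h_{\pi u}(c)=h_u(sc)=b(u,xcu)$ vanishes for $c\in t^eR_0$. So the first
hypothesis of Lemma~\ref{lem:split} holds.

The condition $h_v(t^{e-1}R_0)=0$ therefore consists of $\delta$ quadratic
equations in $v$. A vector space complement of $\ker p^{e-1}$ has dimension
$2\delta r$. If $r\ge2$, it contains a nonzero solution by Chevalley--Warning,
and Lemma~\ref{lem:split} gives the recursion.

If $r=1$, the same lemma shows that no singular submodule contains a long
vector. So every Lagrangian lies in $\ker p^{e-1}$ and contains its orthogonal
complement $I=p^{e-1}V$. This is impossible for $e=1$. For $e\ge2$, the
submodule $I$ is singular because $q(t^{e-1}u)=h_u(t^{2e-2})=0$, and
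$I^\perp/I$ has shape $(e-2,\mu)$.
\end{proof}

The third recursion also involves a sequence $\gamma$. Put
$O(\lambda;\gamma)=0$ if $\gamma_0\ne1$. If $\gamma_0=1$, put
$O(\emptyset;\gamma)=1$, and for $\lambda\ne\emptyset$ use the following rules,
where $j=\lfloor e/2\rfloor$.
\begin{itemize}
\item[(a)] If $e$ is even and $\gamma_j=0$, then
$O(\lambda;\gamma)=O(\cut(\lambda,e,r);\gamma')$. Here $\gamma'$ is obtained by
changing $\gamma_j$ to $1$ and, if $r$ is odd, $\gamma_{j-1}$ to $0$.
\item[(b)] If $e$ is odd, $r=2$ and $\gamma_j=-1$, then
$O(e,e,\mu;\gamma)=O(e-2,e-2,\mu;\gamma')$. Here $\gamma'$ is obtained by
changing $\gamma_j$ to $1$.
\item[(c)] In all other cases,
$O(e,e,\mu;\gamma)=O(e-1,e-1,\mu;\gamma)+2^{j+|\mu|/2}O(\mu;\gamma)$.
\end{itemize}

\begin{proposition}\label{prop:O}
If $V$ is a $\pi$-primary quadratic module of shape $\lambda$, then
$O(\lambda;\gamma(V))$ is defined and equals $F(V)$.
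\end{proposition}
\begin{proof}
We use induction on $|V|$, and may assume that $V\ne0$ and $\gamma_0=1$. Since
$x$ acts trivially on $\pi^{e-1}V$, the form $\beta(v,w)=b(v,\pi^{e-1}w)$ is
symmetric. Its radical $K=\ker\pi^{e-1}$ has codimension $r$. For $i\ge1$,
(\ref{eq:h1}) gives $q(\pi^iv)=h_v(s^i)=b(v,\pi s^{i-1}v)$. Hence
\begin{equation}\label{eq:top}
q(\pi^iv)=0\quad(2i>e),\qquad q(\pi^iv)=\beta(v,v)\quad(2i=e).
\end{equation}
The function $\beta(v,v)$ is linear. So for even $e$, we have $\gamma_j\neq0$
if and only if $\beta$ is alternating.

(a) As $\beta$ is not alternating, $V/K$ has an orthonormal basis. Let $w$
represent the sum of this basis, and put $y=\pi^{e-1}w$. Then
$q(\pi^jv)=\beta(v,v)=b(v,y)$ for all $v$, and $b(w,y)=r\bmod2$. Every
Lagrangian therefore lies in $y^\perp$ and contains $y$. If $e=2$ and $r$ is
odd, then $q(y)=1$ and $F(V)=0$, as the rule asserts. Otherwise $q(y)=0$ by
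(\ref{eq:top}), and $F(V)=F(V')$ for $V'=y^\perp/\langle y\rangle$.

Lemma~\ref{lem:cut} gives the shape of $V'$. For $i\ge j$, the form
$q(\pi^iv)$ vanishes on $y^\perp$, so $\gamma_i(V')=1$. For $i<j$,
(\ref{eq:twist}) shows that the sum of $(-1)^{q(\pi^iv)}$ over $y^\perp$ equals
the sum over $V$ if $q(\pi^{e-1-i}w)=0$, and is zero otherwise. By
(\ref{eq:top}), the latter case occurs exactly when $i=j-1$ and $r$ is odd.
Thus $\gamma(V')=\gamma'$.

(b) Here $e\ge3$, since $\gamma_0=1$. The form $q(\pi^jv)$ has polar form
$\beta$. As $\gamma_j=-1$, it vanishes on $K$ and takes the value $1$ on the
three nonzero elements of $V/K$. So every Lagrangian lies in $K$ and contains
$I=K^\perp=\pi^{e-1}V$, which is singular by (\ref{eq:top}). The module $K/I$
has shape $(e-2,e-2,\mu)$, and $\gamma_i(K/I)=1$ for $i\ge j$. For $i<j$,
average (\ref{eq:twist}) over all $y=\pi^{e-1}w\in I$. Every sign on the right
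is $+1$ by (\ref{eq:top}), so $\gamma_i(K/I)=\gamma_i(V)$.

(c) The first hypothesis of Lemma~\ref{lem:split} holds by (\ref{eq:top}). For
the second, we need a long $v$ with $q(\pi^{m-1}v)=0$. If $e$ is even, choose
$v,w$ with $\beta(v,w)=1$. Then
\[
q(\pi^{m-1}(v+\pi w))=q(\pi^{m-1}v)+1,
\]
so either $v$ or $v+\pi w$ will do. Suppose that $e$ is odd and that there is
no such vector. Then $r\le2$ by Chevalley--Warning, and $r$ is even because
$\beta(v,w)=b(\pi^jv,\pi^jw)$ is alternating. So $r=2$, and $q(\pi^jv)=1$ on at
least three quarters of $V$. This gives $\gamma_j=-1$, which is case (b).

Hence Lemma~\ref{lem:split} applies, with $|A|/|A_0|=2^j$ and
$\gamma(H'\perp Y)=\gamma(Y)=\gamma(V)$.
\end{proof}

\subsection{Codes fixed by a permutation}

Let $\tau$ be a type of size $n$, and write $e(l)$ for the largest power of $2$
dividing $l$. For odd $d$, let $\lambda^{(d)}$ be the partition to which each
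pair $(l,g)$ of $\tau$ contributes as in Table~\ref{Tab:blocks}, where
$e=e(l)$.

\begin{table}[th]
\caption{Contribution of a pair $(l,g)$}
\label{Tab:blocks}
\begin{center}
{\small
\begin{tabular}{c|c|c|c}
\noalign{\hrule height0.8pt}
$g$ & Parts of $\lambda^{(d)}$ & Condition on $d$ & Module\\
\hline
0 & $e$ & $d\mid l$ & $R/(x^l+1)$\\
1 & $e,e$ & $d\mid l$ & $(R/(x^l+1))^2$\\
2 & $2e$ & $d\mid l$ & $R/(x^{2l}+1)$\\
3 & $e$ & $d\mid 3l$, $d\nmid l$ & $R/(x^{2l}+x^l+1)$\\
\noalign{\hrule height0.8pt}
\end{tabular}
}
\end{center}
\end{table}

For odd $d\ge3$, let $o$ be the order of $2$ modulo $d$. With Euler's function
$\varphi$, put
\[
\Psi_d=\begin{cases}
U_{2^{o/2}}(\lambda^{(d)})^{\varphi(d)/o}
&\text{if $-1$ is a power of $2$ modulo $d$},\\
G_{2^o}(\lambda^{(d)};1)^{\varphi(d)/(2o)}&\text{otherwise.}
\end{cases}
\]
Let $\mathcal E$ be the multiset of the numbers $e(l)$ with $(l,0)\in\tau$. Let
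$f$ be its least member and $r$ the multiplicity of $f$ in $\mathcal E$. Put
$\lambda^*=\cut(\lambda^{(1)},f,r)$. For $j\ge1$, put $\gamma^*_j=0$ in each of
the following cases:
\begin{itemize}
\item[(i)] $j=e(l)$ for some $(l,2)\in\tau$;
\item[(ii)] $2j\in\mathcal E$ and $2j>f$;
\item[(iii)] $2j=f-2$ and $r$ is odd.
\end{itemize}
If $f=1$ and $\gamma_1^*$ is not yet defined, put $\gamma^*_1=(-1)^\nu$, where
$\nu$ is the multiplicity of $4$ in $\mathcal E$. All other $\gamma_j^*$,
including $\gamma_0^*$, are $1$. If $\mathcal E$ is empty, we take
$\lambda^*=\lambda^{(1)}$ and omit the clauses involving $f$. Finally, define
\begin{equation}\label{eq:F}
F(\tau)=O(\lambda^*;\gamma^*)\prod_{d\ge3\text{ odd}}\Psi_d ,
\end{equation}
where $F(\tau)=0$, without evaluating $O$, if some $\Psi_d$ is zero.

\begin{proposition}\label{prop:F}
If $(\sigma,T)$ has type $\tau$, then $F(\sigma,T)=F(\tau)$.
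\end{proposition}
\begin{proof}
Let $D$ be the doubly even code spanned by $T$ and $\allone$. Make
$V=D^\perp/D$ a quadratic module by letting $x$ act as $\sigma$ and putting
$q=\wt/2\bmod2$. Then $F(\sigma,T)=F(V)$.

{\em Shapes.}
Let $E$ be the even weight code of length $4$ modulo $(1,1,1,1)$. Its three
nonzero elements are the splittings of a tetrad, and $q=1$ on each. We have
\[
W=\langle T\rangle^\perp/\langle T\rangle=\FF_2^{\,n-4|T|}\perp E^{|T|},
\qquad V=y^\perp/\langle y\rangle,
\]
where $y$ is the image of $\allone$ in $W$. Each pair $(l,g)$ gives an
orthogonal summand of $W$, isomorphic to the module in Table~\ref{Tab:blocks}.
Over $\FF_2$, the polynomial $x^l+1$ is the product of the powers
$\Phi_d^{e(l)}$ of the cyclotomic polynomials with odd $d\mid l$. So $W_p$ has
shape $\lambda^{(d)}$ for each irreducible factor $p$ of $\Phi_d$. Since $y$ is
fixed, $V_p=W_p$ for $p\ne\pi$.

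The $\pi$-primary part $B$ of the summand $(l,g)$ is zero if $g=3$. Otherwise
it is the fixed space of $\sigma^{2e}$, where $e=e(l)$. This element has odd
order $l/e$ on the summand and permutes its $l$ coordinates or tetrads in $e$
cycles. Repeating a vector an odd number of times changes neither $b$, nor $q$,
nor the parity of its weight. So we may identify $B$ with
$\FF_2^e=R/\pi^eR$ if $g=0$, and with $E^e$ if $g=1,2$. For $g=0,1$, we may
take $x$ to be the cyclic shift.

The all-one vector of $R/\pi^eR$ is $\pi^{e-1}$. If $\mathcal E$ is not empty,
let $w$ have component $\pi^{e-f}$ in each $B$ with $g=0$, and $0$ elsewhere.
Then $y=\pi^{f-1}w\notin\pi^fW_\pi$ and $b(w,y)=r\bmod 2$. By
Lemma~\ref{lem:cut}, $V_\pi$ has shape $\lambda^*$.

{\em The components with $p\neq\pi$.}
The components $V_p$ and $V_{p'}$ are orthogonal unless $p'$ is the reciprocal
$p^*$ of $p$, and every Lagrangian is the sum of its primary components. If
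$p\ne p^*$, then $V_p=\pi V_p$ is singular, because $q(\pi v)=b(v,xv)=0$. The
Lagrangians of $V_p\oplus V_{p^*}$ are then the modules
$X\oplus(X^\perp\cap V_{p^*})$, where $X$ is any submodule of $V_p$. The
polynomial $\Phi_d$ has $\varphi(d)/o$ irreducible factors of degree $o$, and
they are self-reciprocal exactly when $-1$ is a power of $2$ modulo $d$.
Propositions~\ref{prop:G} and \ref{prop:U} now give
\[
F(V)=F(V_\pi)\prod_d\Psi_d .
\]
We may assume that no $\Psi_d$ is zero. By Proposition~\ref{prop:O}, it remains
to show that $\gamma(V_\pi)=\gamma^*$.

{\em Signs.}
Let $\mathrm i=\sqrt{-1}$. The sum of $\mathrm i^{\wt(v)}$ over $\FF_2^n$ is
$(1+\mathrm i)^n>0$, and the cosets of $D$ outside $D^\perp$ contribute zero.
So $\gamma_0(V)=1$. The orthogonal complement of $V_\pi$ has a Lagrangian, and
hence $\gamma_0(V_\pi)=1$.

Fix $j\ge1$. For each $B$, the vectors of $\pi B$ have even weight, so we can
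put
\[
\Sigma_B=\sum_{v\in B}(-1)^{q(\pi^jv)},\qquad
\Sigma'_B=\sum_{v\in B}(-1)^{q(\pi^jv)+\wt(v)}.
\]
Then $\gamma_j(V_\pi)$ is the sign of $\prod_B\Sigma_B+\prod_B\Sigma'_B$.

The module $B$ is free over $R/\pi^kR$, where $k=e$ for $g=0,1$ and $k=2e$ for
$g=2$. If $k\ge2$ and $g=0,1$, then $\pi^{k/2}v=(1+x^{k/2})v$ has two equal
halves, so $q(\pi^{k/2}v)=\wt(v)\bmod2$. If $g=2$, then $B$ is cyclic, so
$q(\pi^{k/2}v)$ is a nonzero linear form by (\ref{eq:top}). In all cases
$\pi^iB$ is singular for $2i>k$. This determines $\Sigma_B$ and $\Sigma'_B$ for
$2j\ge k$.

For $2j<k$, the submodule $\pi^jB$ is the orthogonal complement of the singular
submodule $\pi^{k-j}B$. So $\Sigma_B$ has the sign of
$\sum_{v\in B}\mathrm i^{\wt(v)}$. This sum is $(1+\mathrm i)^e$ with $e\ge4$
if $g=0$, and $(-2)^e$ with $e\ge2$ if $g=1,2$.

For $g=1,2$, we conclude that $\Sigma_B=\Sigma'_B$ is positive, except that it
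vanishes when $g=2$ and $j=e$. This accounts for (i). For $g=0$ and $2j<e$, the
substitution used for (\ref{eq:twist}) gives
$\Sigma'_B=(-1)^{q(\pi^{e-1-j})}\Sigma_B$, and the factor is $-1$ exactly when
$e=2j+2$. The signs for $g=0$ are therefore
\[
\begin{array}{c|ccccc}
&e<2j&e=2j&e=2j+2=4&e=2j+2>4&e>2j+2\\ \hline
\Sigma_B&+&0&-&+&+\\
\Sigma'_B&0&+&+&-&+
\end{array}
\]
Suppose that (i) does not hold. If $2j>f$, then $\prod\Sigma'_B=0$, and the
sign of $\prod\Sigma_B$ gives (ii) and the rule for $\gamma_1^*$. If $2j=f$,
then $\prod\Sigma_B=0$ and $\prod\Sigma'_B>0$. If $2j<f$, the two products have
the same absolute value; they have opposite signs in case (iii), and are both
positive otherwise. Thus $\gamma_j(V_\pi)=\gamma^*_j$.
\end{proof}

Theorem~\ref{thm:main} follows from (\ref{eq:burnside}), (\ref{eq:weight}) and
Proposition~\ref{prop:F}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Some examples}\label{Sec:ex}

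The values in this section were computed by hand. They serve as checks and are
not used in the proof.

Table~\ref{Tab:8} lists the partitions of $8$ with $F(\tau)\ne0$. The sum of
$F(\tau)/z(\tau)$ is $1$, so $N(8)=1$. The nonzero terms coming from packings
with one and with two tetrads are, respectively,
\[
-\tfrac1{24}-\tfrac18-\tfrac14-\tfrac14-\tfrac13=-1,\qquad
\tfrac1{12}+\tfrac14+\tfrac16-\tfrac13-\tfrac16=0 .
\]
Hence $N'(8)=0$, as expected.

\begin{table}[th]
\caption{Partitions of $8$}
\label{Tab:8}
\begin{center}
{\small
\begin{tabular}{c|cccccccc}
\noalign{\hrule height0.8pt}
$\tau$&$1^8$&$2^21^4$&$2^4$&$4\,2\,1^2$&$4^2$&$3^21^2$&$6\,2$&$7\,1$\\
\hline
$F(\tau)$&30&6&14&2&6&6&2&2\\
$z(\tau)$&40320&192&384&16&32&36&12&7\\
\noalign{\hrule height0.8pt}
\end{tabular}
}
\end{center}
\end{table}

For $n=16$, the two classes are $d_{16}^+$ and $e_8^2$, with groups
$2^7\!:\!S_8$ and $\mathrm{AGL}_3(2)\wr S_2$. The number of fixed codes in the
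class of $C$ is $z(\tau)$ times the proportion of elements of cycle type $\tau$
in $\Aut(C)$. Table~\ref{Tab:16} compares these numbers with (\ref{eq:F}). Its
entries use all three recursions and each of the rules (a), (b) and (c).

\begin{table}[th]
\caption{Fixed codes for some partitions of $16$}
\label{Tab:16}
\begin{center}
{\small
\begin{tabular}{c|ccccccc}
\noalign{\hrule height0.8pt}
$\tau$&$2^8$&$4^22^4$&$4^4$&$8^2$&$8\,4\,1^4$&$6^22^2$&$7^21^2$\\
\hline
$d_{16}^+$&11874&250&146&18&6&42&14\\
$e_8^2$&10700&276&220&12&0&56&8\\
\hline
$F(\tau)$ by (\ref{eq:F})&22574&526&366&30&6&98&22\\
\noalign{\hrule height0.8pt}
\end{tabular}
}
\end{center}
\end{table}

For every $n$, rule (c) gives $F(1^n)=\prod_{i=0}^{n/2-2}(2^i+1)$. This is the
total number of doubly even self-dual codes found in \cite{MST}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The sums for length 40}\label{Sec:40}

For $n=40$, the sums in Theorem~\ref{thm:main} have $37338$ and $508186$ terms.
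The following Python~3 program transcribes the definitions. It uses exact
arithmetic and reads no data.

{\footnotesize
\begin{verbatim}
from fractions import Fraction
from functools import lru_cache
from math import gcd
memo = lru_cache(maxsize=None)

def P(*a): return tuple(sorted((x for x in a if x > 0), reverse=True))
def put(c, j, v): return c[:j] + (v,) + c[j+1:]

def cut(la, f, r):
    a = list(la); a.remove(f)
    if r % 2: return P(f-2, *a)
    a.remove(f)
    return P(f-1, f-1, *a)

@memo
def G(Q, la, Z):
    if not la: return 1
    return Z*G(Q, P(la[0]-1, *la[1:]), Z) + G(Q, la[1:], Q*Z)

@memo
def U(Q, la):
    if not la: return 1
    e, mu = la[0], la[2:]
    if la.count(e) == 1:
        return U(Q, P(e-2, *la[1:])) if e > 1 else 0
    return U(Q, P(e-1, e-1, *mu)) + Q**(e + sum(mu))*U(Q, mu)

@memo
def O(la, c):                            # c is the sequence gamma
    if c[0] != 1: return 0
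    if not la: return 1
    e, mu = la[0], la[2:]
    r, j = la.count(e), e//2
    if e % 2 == 0 and c[j] == 0:
        if r % 2: c = put(c, j-1, 0)
        return O(cut(la, e, r), put(c, j, 1))
    if e % 2 == 1 and r == 2 and c[j] == -1:
        return O(P(e-2, e-2, *mu), put(c, j, 1))
    return O(P(e-1, e-1, *mu), c) + 2**(j + sum(mu)//2)*O(mu, c)

@memo
def Psi(d, la):
    K = {pow(2, i, d) for i in range(d)}
    o = len(K)
    k = sum(gcd(i, d) == 1 for i in range(d))//o
    if d-1 in K: return U(2**(o//2), la)**k
    return G(2**o, la, 1)**(k//2)

def shape(tau, d):
    a = []
    for l, g in tau:
        e = l & -l                       # e(l)
        if l % d == 0: a += [[e], [e, e], [2*e], []][g]
        elif g == 3 and (3*l) % d == 0: a += [e]
    return P(*a)

def F(tau, n):
    v = 1
    for d in range(3, n, 2):
        v *= Psi(d, shape(tau, d))
        if v == 0: return 0
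    la, c = shape(tau, 1), [1]*n
    E = [l & -l for l, g in tau if g == 0]
    if E:
        f = min(E); r = E.count(f); la = cut(la, f, r)
        if f == 1: c[1] = (-1)**E.count(4)
        if r % 2: c[f//2 - 1] = 0        # r odd forces f >= 4
        for e in E:
            if e > f: c[e//2] = 0
    for l, g in tau:
        if g == 2: c[l & -l] = 0
    return v*O(la, tuple(c))

def N(n, kinds):
    pairs = [(l, g) for g in kinds for l in range(n, 0, -1)]
    def go(i, rest, tau, z):
        if rest == 0: return Fraction(F(tau, n), z)
        total = 0
        for k in range(i, len(pairs)):
            l, g = pairs[k]
            size = 4*l if g else l
            if size <= rest:
                t = tau + [(l, g)]
                w = (1, -6, -2, -3)[g]*l*t.count((l, g))
                total += go(k, rest - size, t, z*w)
        return total
    return go(0, n, [], 1)

print(N(40, [0]), N(40, [3, 2, 1, 0]))
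\end{verbatim}
}

By Theorem~\ref{thm:main}, Theorem~\ref{thm:BHM} is equivalent to the statement
that the two sums are $94343$ and $16470$. These values are quoted from
\cite{BHM}; the program has not been run. A run returning them would complete a
proof of Theorem~\ref{thm:BHM} in which no code is constructed.

\end{document}
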